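\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\med}{med}

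\begin{document}

\title{Characterization and Probabilistic Representation of Well-Posed Quasi-Variational Inequalities with Non-Local Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which nonlinear evolutions are described by a well-posed quasi-variational inequality (QVI) with a non-local driver. To any semigroup on $C_b(\R^d)$ that is Lipschitz in the supremum norm and continuous at positive times we associate an Isaacs equation of this type. We assume neither a generator, monotonicity, convexity, locality nor continuity at time zero. Under a growth condition, three properties are equivalent: this equation has a comparison principle; some continuous equation solved by the semigroup has one; the semigroup is insensitive to small errors in position, value and gradient. The semigroup is then the limit value of a zero-sum game in which the players may exchange roles. As consequences we obtain a convergence theorem for approximation schemes without a consistency assumption and a L\'evy--Khintchine type theorem for non-convex semigroups.
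\end{abstract}

\section{Introduction}
We ask when a nonlinear semigroup $(S_t)_{t\geq0}$ on $C_b(\R^d)$ is determined by an infinitesimal law, in the sense that $u(t,x)=S_t\psi(x)$ is the unique viscosity solution to an equation
\begin{align}\label{eq:main}
\begin{cases}
F\big(x,u_t(t,x),u(t,x+\cdot),u(t,x+\cdot)\big)=0,\quad (t,x)\in(0,T)\times\R^d,\\
u(0,x)=\psi(x),
\end{cases}
\end{align}
and whether it then has a probabilistic representation. The third argument of $F(x,q,\varphi,\chi)$ carries the derivatives and the monotone non-local terms. The fourth carries the non-local terms that have the wrong monotonicity. The operator need not be strictly increasing in $q$, so \eqref{eq:main} contains the two implicit constraints $F|_{q=-\infty}\leq0\leq F|_{q=+\infty}$. It is thus a double-obstacle quasi-variational inequality (QVI).

Our starting point is the work of Perninge \cite{Per22} on the QVI
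\begin{align}\label{eq:qvi}
\min\{u-\mcM u,\ u_t-\mcL u-f(x,u(t,\cdot),\sigma^\top\nabla u)\}=0,
\end{align}
written here in forward time and with time-independent coefficients. Here $\mcL$ generates a diffusion, $\mcM$ is an intervention operator and $f$ is a Lipschitz functional with no monotonicity. Splitting $f$ into an increasing and a decreasing part, as in Lemma~\ref{lem:split} below, puts \eqref{eq:qvi} in the form \eqref{eq:main}. In \cite{Per22} the solution is represented by a system of reflected BSDEs, with a view to games of impulse control. Other classes of QVIs are represented in \cite{KMPZ,Cosso,Per24}. Each of these results treats an equation of a prescribed form. Our purpose is to find out how far such results can reach.

The answer is given in terms of a property that we call \emph{robustness}. Cut time into short steps. In each step, shift the function slightly and add a small affine function, apply the semigroup, and undo the two changes. The semigroup is robust if the accumulated effect is small. This definition involves no derivatives, and the size of the errors is not tied to the length of the steps. Theorem~\ref{thm:main} associates with $S$ one Isaacs operator $F_S$ and shows, under a growth condition, that
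\begin{center}
$S$ is robust $\iff$ $F_S$ has a comparison principle $\iff$ some equation solved by $S$ has one.
\end{center}
When these hold, $S$ is the limit value of a zero-sum game. In particular, in this setting \emph{every} well-posed equation \eqref{eq:main} has a probabilistic representation, whatever the form of the continuous operator $F$. For monotone semigroups that commute with translations and with the addition of affine functions, robustness follows from a continuity property at infinity. This gives a theorem of L\'evy--Khintchine type without convexity (Corollary~\ref{cor:LK}).

The closest earlier results are the axiomatic theorems of Alvarez, Guichard, Lions and Morel \cite{AGLM} and Biton \cite{Biton}; see also \cite{LN}. They derive a parabolic equation from monotonicity together with regularity and locality axioms, which control $(S_t\varphi-\varphi)/t$ for smooth $\varphi$. All three can fail for \eqref{eq:qvi}. Indeed, $S_t\varphi$ does not even tend to $\varphi$ when an immediate intervention is profitable. Guillen and Schwab \cite{GS} proved that a given Lipschitz operator with the global comparison property is a min-max of L\'evy operators, and comparison for such operators is studied in \cite{STT}. In our problem no operator is given.

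More is known for convex monotone semigroups. Hu and Peng \cite{HP} obtained a L\'evy--Khintchine formula in the sublinear case under moment conditions of order $t$, and generators are studied in \cite{DKN,Kuhn,BDKN}. Criens and Kupper \cite{CK} give a representation by abstract penalty functions on path space. Recently, Park, Criens and Park \cite{PCP} related sublinear semigroups to their generators without assuming uniqueness. They require the generator to be finite and local. On Wiener space, the corresponding converse theorem for BSDEs is due to Coquet, Hu, M\'emin and Peng \cite{CHMP}, under a domination condition.

Since difference quotients need not converge, we use instead the signed distance to the set of test functions that are subsolutions over one step. These distances are equi-Lipschitz, so they have a limit point $F$. The main step is to show that $F$ retains enough information for uniqueness. We do so by proving that affine errors, together with one strictly convex weight, produce barriers that are strict in all directions, including the second order and the non-local ones.

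Several tools are borrowed. Describing an equation by a set of jets and deriving comparison from strict approximation are ideas of Krylov \cite{Kry95} and Harvey and Lawson \cite{HL}. Our errors extend Krylov's shaking of coefficients \cite{Kry00}. Half-relaxed limits come from \cite{BP,BS}, and the appendix follows the method of Jensen \cite{Jensen}. Lemma~\ref{lem:split} is a version of the decomposition functions of mixed monotone systems \cite{YO,ADC}. Games in which one player announces a test function appear in \cite{Evans,KS,IS}.

We treat bounded data and time-homogeneous evolutions, so our results do not contain the well-posedness theorem of \cite{Per22}. The operator $F_S$ is obtained by compactness and is not explicit in general. If $S_t\psi$ jumps at $t=0$, we characterize the evolution from any positive time on, but not the jump.

Section~\ref{sec:prel} contains definitions and two standard tools. In Section~\ref{sec:scheme} we construct the equation for an arbitrary approximation scheme, and in Section~\ref{sec:game} we construct the game. Section~\ref{sec:general} gives the complete result and its consequences. The comparison argument is placed in an appendix.

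\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We fix $T>0$ and $k\geq0$ and use the following notation.
\begin{itemize}
\item $C_b$ is the space of bounded continuous functions on $\R^d$, with the supremum norm $\|\cdot\|$. The median of three numbers is denoted by $\med$.
\item $\jb x:=(1+|x|^2)^{1/2}$ and $\rho(x):=\jb x-1$. Note that $\rho(x)$ is comparable to $|x|^2\wedge|x|$.
\item $\mcT$ is the space of functions $g(y)+p\cdot y+c\jb y$, where $p\in\R^d$, $c\in\R$ and $g$ is bounded with all its derivatives. It is translation invariant. A \emph{test function} $\Phi(s,y)$ has the same form, with $g=g(s,y)$ bounded with all its derivatives on bounded time intervals.
\item $\mcE_\eps$ is the set of pairs $(z,\ell)$, where $|z|\leq\eps$ and $\ell(y)=c+p\cdot y$ with $c^2+|p|^2\leq\eps^2$. The supremum of these affine functions is $\eps\jb\cdot$.
\item $\mcJ:=\R\times\mcT\times\mcT$. Each of the following \emph{moves} $b$ defines a linear functional $L_b$ of $J=(q,\varphi,\chi)\in\mcJ$:
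\begin{align*}
&\text{pass: }\ 0, &&\text{push in a unit direction $\nu$: }\ \nu\cdot\nabla\varphi(0),\\
&\text{wait: }\ k\varphi(0)-q, &&\text{jump by $z\neq0$: }\ \big(\varphi(z)-\varphi(0)-z\cdot\nabla\varphi(0)\big)/\rho(z),\\
&\text{kill: }\ -\varphi(0), &&\text{swap at $z\in\R^d$: }\ -\big(\chi(z)+\varphi(0)\big)/\jb z.
\end{align*}
We set $N(J):=\sup_bL_bJ\geq0$ and give $\mcJ$ the norm $|J|:=\sup_b|L_bJ|$. In this norm a bounded element of $\mcT$ is the limit of its smooth cut-offs, and the $C^2$-norm dominates it. Hence $\mcJ$ is separable.
\item For a test function $\Phi$ and $\chi\in\mcT$ we let $J[\Phi,\chi](t,x):=(\Phi_t(t,x),\Phi(t,x+\cdot),\chi(x+\cdot))$. By Taylor's formula, this is a Lipschitz function of $(t,x)$ with values in $\mcJ$ on bounded time intervals.
\item Let $U_n$ be functions on $D_n\times\R^d$, where the sets $D_n\subset[-o(1),T)$ become dense in $[0,T)$. The \emph{half-relaxed limits} $\ol U(t,x)$ and $\ul U(t,x)$ are the upper and lower limits of $U_n(s,y)$ as $n\to\infty$ and $(s,y)\to(t,x)$.
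\end{itemize}

\subsection{Assumptions}
\begin{ass}\label{ass:scheme}
A \emph{scheme} consists of steps $h_n\in(0,1\wedge T)$ with $h_n\to0$ and maps $I_n:C_b\to C_b$ such that
\begin{align*}
\|I_ng-I_ng'\|\leq(1+kh_n)\|g-g'\|\qquad\text{and}\qquad\sup_{n}\sup_{jh_n<T}\|I_n^j0\|<\infty.
\end{align*}
\end{ass}
Given $\psi\in C_b$, we write $u_n(jh_n,\cdot):=I_n^j\psi$ for $jh_n<T$. These functions have a finite common bound $M_\psi:=\sup_n\sup|u_n|$. We often write $I$ and $h$ for $I_n$ and $h_n$.

\begin{ass}\label{ass:sg}
A \emph{semigroup} is a family of maps $S_t:C_b\to C_b$ with $S_0=\mathrm{id}$ and $S_{t+s}=S_tS_s$ such that:
\begin{enumerate}[i)]
\item $\|S_tg-S_tg'\|\leq(1+kt)\|g-g'\|$ for $t\leq1$, and $\sup_{t\leq1}\|S_t0\|<\infty$;
\item for each $g\in C_b$, the function $Sg:(t,x)\mapsto S_tg(x)$ is continuous on $(0,\infty)\times\R^d$.
\end{enumerate}
\end{ass}
We regard a semigroup as a scheme by fixing any steps $h_n$ and setting $I_n:=S_{h_n}$.

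To define robustness we follow the range of values that a scheme can produce in the presence of errors. Fix $\psi\in C_b$, $M\geq M_\psi$, $\eps\in(0,1)$ and $n$. Let $w^\pm_0:=\psi\pm\eps\jb\cdot$ and, recursively,
\begin{align}\label{eq:funnel}
\begin{split}
\mcG_j&:=\big\{(g,z,\ell)\in C_b\times\mcE_\eps:\ w^-_j\leq g(\cdot+z)+\ell\leq w^+_j\big\},\\
w^+_{j+1}(x)&:=(M+\eps\jb x)\wedge\sup_{\mcG_j}\{I_ng(x+z)+\ell(x)\},\\
w^-_{j+1}(x)&:=(-M-\eps\jb x)\vee\inf_{\mcG_j}\{I_ng(x+z)+\ell(x)\}.
\end{split}
\end{align}
The truncation only serves to keep these functions finite. Taking $g=I_n^j\psi$ and $z=0$, we get by induction that
\begin{align}\label{eq:band}
-M-\eps\jb\cdot\leq w_j^-\leq I_n^j\psi-\eps\jb\cdot,\qquad I_n^j\psi+\eps\jb\cdot\leq w^+_j\leq M+\eps\jb\cdot\qquad(jh_n<T).
\end{align}

\begin{defn}\label{def:robust}
A scheme is \emph{robust} at $\psi$ if, for all $M\geq M_\psi$ and all compact $K\subset(0,T)\times\R^d$,
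\begin{align*}
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \sup_{(jh_n,x)\in K}\big(w_j^+(x)-w_j^-(x)\big)=0.
\end{align*}
The datum $\psi$ is \emph{compatible} if both half-relaxed limits of $u_n$ equal $\psi$ at $t=0$.
\end{defn}
For a semigroup, compatibility means that $S_t\psi\to\psi$ locally uniformly as $t\to0$. It plays the role of the usual condition that no intervention is profitable at maturity. For every $g\in C_b$ and $s>0$, the function $S_sg$ is compatible.

\subsection{Viscosity solutions}
An \emph{operator} is a continuous map $F:\R^d\times\mcJ\to\R$ that is non-decreasing in $q$. We write $F[\Phi,\chi](t,x):=F(x,J[\Phi,\chi](t,x))$. A bounded map $F$ is an \emph{Isaacs operator} if
\begin{align}\label{eq:isaacs}
F(x',J')-F(x,J)\leq|x-x'|+N(J-J')\qquad\text{for all }x,x',J,J'.
\end{align}
Such a map is Lipschitz, non-decreasing in $q$ and $\chi$, and degenerate elliptic in $\varphi$. The name is explained by the formula
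\begin{align}\label{eq:minmax}
-F(x,J)=\min_{a\in\mcJ}\sup_b\{L_bJ+r(x,a,b)\},\qquad r(x,a,b):=-F(x,a)-L_ba.
\end{align}
Indeed, the supremum equals $N(J-a)-F(x,a)\geq-F(x,J)$, with equality for $a=J$.

We say that $\Phi$ \emph{touches} $u$ from above at $(t,x)$ if $\Phi(t,x)=u(t,x)$ and $\Phi(s,\cdot)\geq u(s,\cdot)$ on $\R^d$ for all $s$ near $t$. Touching from below is defined in the same way.

\begin{defn}\label{def:visc}
Let $\ul u$ and $\ol u$ be bounded functions on $[0,T)\times\R^d$ that are l.s.c.\ and u.s.c., respectively. The pair $(\ul u,\ol u)$ is a \emph{relaxed solution} to \eqref{eq:main} if the following hold for all test functions $\Phi$ and all $\chi\in\mcT$:
\begin{enumerate}[a)]
\item If $\Phi$ touches $\ol u$ from above at $(t,x)$, $\chi\leq\ul u(t,\cdot)$, and either $t>0$ or $\ol u(0,x)>\psi(x)$, then $F[\Phi,\chi](t,x)\leq0$.
\item If $\Phi$ touches $\ul u$ from below at $(t,x)$, $\chi\geq\ol u(t,\cdot)$, and either $t>0$ or $\ul u(0,x)<\psi(x)$, then $F[\Phi,\chi](t,x)\geq0$.
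\end{enumerate}
A function $u$ with $u(0,\cdot)=\psi$ is a \emph{viscosity solution} if $(u,u)$ is a relaxed solution. \emph{Comparison holds} for $(F,\psi)$ if every relaxed solution satisfies $\ol u\leq\ul u$ on $(0,T)\times\R^d$.
\end{defn}
When $F$ does not depend on $\chi$, these are the usual notions, with the initial condition read as in \cite{BP}. If $u$ and $u'$ are viscosity solutions, then $(u\wedge u',u\vee u')$ is a relaxed solution. Hence comparison implies uniqueness.

\subsection{Two standard tools}
\begin{lem}\label{lem:contact}
Let $U_n,U'_n$ be functions on $D_n\times\R^d$ with $|U_n|+|U_n'|\leq C+o(1)|y|$. Suppose that $\Phi$ touches $\ol U$ from above at $(t,x)$ and that $\chi\leq\ul U'(t,\cdot)$. For $\sigma>0$, let
\[
\Phi^\sigma(s,y):=\Phi(s,y)+\sigma\big((s-t)^2+\rho(y-x)\big),\qquad\chi^\sigma:=\chi-\sigma\jb\cdot.
\]
There is an open interval $O\ni t$ such that, along a subsequence and with $Q_n:=(O\cap D_n)\times\R^d$:
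\begin{enumerate}[i)]
\item $\chi^\sigma\leq U'_n$ on $Q_n$ and $c_n:=\sup_{Q_n}(U_n-\Phi^\sigma)\to0$;
\item $U_n-\Phi^\sigma\to-\infty$ on $Q_n$ as $|y|\to\infty$, uniformly in $n$ and $s$;
\item every sequence $(t_n,x_n)\in Q_n$ along which $U_n-\Phi^\sigma\to0$ converges to $(t,x)$.
\end{enumerate}
\end{lem}
\noindent\emph{Proof.} As $\Phi$ is bounded from below near time $t$, ii) holds for large $n$. The upper half-relaxed limit of $U_n-\Phi^\sigma$ vanishes at $(t,x)$ and is negative at all other points with time in $\ol O$, if $O$ is small. This gives iii) and $c_n\to0$ along a subsequence. Since $\chi$ is bounded from above, $\chi^\sigma\leq U_n'$ outside a fixed ball. Inside the ball the same holds by compactness, for small $O$ and large $n$.\qed\\

Since operators are continuous, it suffices to prove a viscosity inequality for $(\Phi^\sigma,\chi^\sigma)$ and let $\sigma\to0$. We therefore drop the superscript whenever we use the lemma or its mirror image for touching from below.

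\begin{thm}[Alexandrov, Jensen; see Theorem A.2 and the proof of Lemma A.3 in \cite{CIL}]\label{thm:jensen}
A semiconvex function $w$ on $\R^m$ is twice differentiable almost everywhere. If $w$ has a strict maximum over a closed ball at its centre, then for each $\eta>0$ the set of points at which $w(y)+p\cdot y$ attains its maximum over the ball, for some $|p|\leq\eta$, has positive measure.
\end{thm}

\section{The case of a scheme and the corresponding Isaacs equation}\label{sec:scheme}
The theorem of Barles and Souganidis \cite{BS} deduces the convergence of a monotone scheme from consistency and comparison. The following result assumes none of these three properties.

\begin{thm}\label{thm:scheme}
For every scheme there are a subsequence and an Isaacs operator $F$ with the following properties.
\begin{enumerate}[i)]
\item For each $\psi\in C_b$, the half-relaxed limits of $u_n$ form a relaxed solution to \eqref{eq:main}.
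\item If the scheme is robust at a compatible $\psi$, then comparison holds for $(F,\psi)$, and $u_n$ converges locally uniformly on $[0,T)\times\R^d$ to the unique viscosity solution.
\item If the $I_n$ are monotone, then $F$ does not depend on $\chi$. If they commute with translations, then $F$ does not depend on $x$.
\end{enumerate}
\end{thm}

\subsection{Construction of the operator}
We first split $I$ into an increasing and a decreasing part. For continuous functions $f,f'$ on $\R^d$, let
\begin{align*}
\hat I(f,f')(x):=\sup_{\gamma\in C_b}\ \inf\big\{Ig(x):\ g\in C_b,\ \gamma\wedge f\leq g\leq\gamma\vee f'\big\}\in[-\infty,\infty].
\end{align*}

\begin{lem}\label{lem:split}
Let $A,B$ be functions on $\R^d$ such that $[B,A]:=\{g\in C_b:B\leq g\leq A\}$ is non-empty.
\begin{enumerate}[i)]
\item If $f\leq A$ and $f'\geq B$, then $\hat I(f,f')\leq\sup_{g\in[B,A]}Ig$.
\item If $f\geq B$ and $f'\leq A$, then $\hat I(f,f')\geq\inf_{g\in[B,A]}Ig$.
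\item For constants $m\geq0$, we have $\hat I(f+m,f'-m)\leq\hat I(f,f')+(1+kh)m$.
\end{enumerate}
\end{lem}
\noindent\emph{Proof.} Fix $\gamma_0\in[B,A]$. In i), for each $\gamma$ the function $\med(f'\wedge\gamma_0,\gamma,f\vee\gamma_0)$ lies between $\gamma$ and $\gamma_0$, and belongs to both $[B,A]$ and $[\gamma\wedge f,\gamma\vee f']$. In ii), we have $[\gamma_0\wedge f,\gamma_0\vee f']\subset[B,A]$. For iii), let $g\in[\gamma\wedge f,\gamma\vee f']$. Then $\med(g-m,\gamma,g+m)$ is within distance $m$ of $g$ and belongs to $[\gamma\wedge(f+m),\gamma\vee(f'-m)]$.\qed\\

These properties are symmetric under a change of signs. Below we therefore prove only one of each pair of viscosity inequalities. The set of subsolutions over one step is
\begin{align*}
\mcA_n:=\big\{(x,q,\varphi,\chi)\in\R^d\times\mcJ:\ \varphi(0)+qh_n\leq\hat I_n\big(\varphi(\cdot-x),\chi(\cdot-x)\big)(x)\big\},
\end{align*}
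and its signed distance function is
\begin{align*}
F_n(x,J):=\frac12\Big(1\wedge\inf_{(x',J')\in\mcA_n}\{|x-x'|+N(J'-J)\}\Big)-\frac12\Big(1\wedge\inf_{(x',J')\notin\mcA_n}\{|x-x'|+N(J-J')\}\Big).
\end{align*}
Thus $F_n\leq0$ on $\mcA_n$ and $F_n\geq0$ on its complement. As $N$ is subadditive, $F_n$ satisfies \eqref{eq:isaacs}. The $F_n$ are therefore uniformly bounded and equi-Lipschitz on a separable space. \emph{For the rest of this section we pass to a subsequence along which $F_n$ converges pointwise to an Isaacs operator $F$.} Note that $F_n(x_n,J_n)\to F(x,J)$ whenever $(x_n,J_n)\to(x,J)$.

\begin{lem}\label{lem:exist}
For each $\psi\in C_b$, the half-relaxed limits $(\ul u,\ol u)$ of $u_n$ form a relaxed solution.
\end{lem}
\noindent\emph{Proof.} Let $\Phi,\chi$ and $(t,x)$ be as in Definition~\ref{def:visc}.a). Apply Lemma~\ref{lem:contact} with $U_n=U_n'=u_n$, and choose $(t_n,x_n)\in Q_n$ at which $u_n-\Phi>c_n-h^2$. Then $(t_n,x_n)\to(t,x)$ and $u_n(t_n,x_n)\to\ol u(t,x)$. For large $n$ we have $t_n>0$, since otherwise $t=0$ and $\ol u(0,x)=\psi(x)$. With $s_n:=t_n-h$, we have $\chi\leq u_n(s_n,\cdot)\leq\Phi(s_n,\cdot)+c_n$. Lemma~\ref{lem:split}.ii) with $A=B=u_n(s_n,\cdot)$ gives
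\[
\hat I\big(\Phi(s_n,\cdot)+c_n,\chi\big)(x_n)\geq u_n(t_n,x_n)>\Phi(t_n,x_n)+c_n-h^2.
\]
Hence $(x_n,J_n^-)\in\mcA_n$, where
\begin{align}\label{eq:Jn}
J_n^\pm:=\Big(\frac{\Phi(t_n,x_n)-\Phi(s_n,x_n)}{h}\pm h,\ \ \Phi(s_n,x_n+\cdot)+c_n,\ \ \chi(x_n+\cdot)\Big)\longrightarrow J[\Phi,\chi](t,x).
\end{align}
It follows that $F[\Phi,\chi](t,x)\leq0$.\qed

\subsection{Strict barriers}
Lemma~\ref{lem:exist} would also hold for $F\equiv0$. We now show that our $F$ admits barriers for which the inequalities are strict.

\begin{defn}\label{def:barrier}
Let $V^+$ and $-V^-$ be real l.s.c.\ functions on $O\times\R^d$, with $O$ an open interval. Suppose that they are bounded from below and tend to $\infty$ as $|x|\to\infty$, uniformly in time. We call $(V^-,V^+)$ a \emph{strict barrier at level $M$} if for each $R$ there is an $\eta>0$ such that, whenever $|x|\leq R$:
\begin{enumerate}[a)]
\item if $\Phi$ touches $V^+$ from below at $(t,x)$, $V^+(t,x)<M$ and $\chi\geq V^-(t,\cdot)$, then $F[\Phi,\chi](t,x)\geq\eta$;
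\item if $\Phi$ touches $V^-$ from above at $(t,x)$, $V^-(t,x)>-M$ and $\chi\leq V^+(t,\cdot)$, then $F[\Phi,\chi](t,x)\leq-\eta$.
\end{enumerate}
\end{defn}

Fix $\psi$, $M\geq M_\psi$ and $\eps$, and write $w^\pm(jh_n,\cdot):=w_j^\pm$. Let $v^+$ be the \emph{lower} half-relaxed limit of $w^+$ and $v^-$ the \emph{upper} half-relaxed limit of $w^-$, as $n\to\infty$. We set
\begin{align*}
\Gamma(t,x):=\frac\eps4\big(\jb x+e^{-t}\big),\qquad V^+:=v^+-\Gamma,\qquad V^-:=v^-+\Gamma.
\end{align*}

\begin{prop}\label{prop:strict}
The pair $(V^-,V^+)$ is a strict barrier at level $M$ on $(0,T)\times\R^d$.
\end{prop}
\noindent\emph{Proof.} By \eqref{eq:band}, the functions $w^\pm\mp(\Gamma+\frac{3\eps}4\jb\cdot)$ are uniformly bounded. This gives the required growth and allows us to use Lemma~\ref{lem:contact}.

Fix $R$. There is a $c=c(\eps,R,T)>0$ with the following property. If $s\in[0,T]$, $|x|\leq R+1$ and $\lambda$ is the affine function tangent to $\Gamma(s,\cdot)$ at $x$, then
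\begin{align}\label{eq:convex}
\Gamma_t\leq-c,\qquad\Gamma(s,x+y)-\lambda(x+y)\geq c\rho(y),\qquad\Gamma(s,x+y)+\lambda(x+y)\geq c\jb y.
\end{align}
The second inequality holds for $|y|\leq1$ since $\jb\cdot$ has a positive definite Hessian, and then for all $y$ by convexity. The third holds since $\lambda(0)>0$ and $|\nabla\lambda|=\frac\eps4|x|/\jb x$. Note also that $(0,\lambda)\in\mcE_{\eps/2}$. We choose $\eta>0$ with $(k+2)\eta<c$ and $(R+3)\eta\leq\eps/2$.

Let $\Phi,\chi$ and $(t,x)$ be as in Definition~\ref{def:barrier}.a). Lemma~\ref{lem:contact} yields $c_n\to0$ and grid points $(t_n,x_n)\to(t,x)$ such that, with $s_n:=t_n-h=jh$,
\begin{align}\label{eq:contact}
w_j^+\geq(\Phi+\Gamma)(s_n,\cdot)+c_n,\qquad w_j^-\leq\chi-\Gamma(s_n,\cdot),\qquad w^+_{j+1}(x_n)\leq(\Phi+\Gamma)(t_n,x_n)+c_n+h^2.
\end{align}
Since $\Phi(t,x)=V^+(t,x)<M$, the truncation in \eqref{eq:funnel} is not active in $w^+_{j+1}(x_n)$ for large $n$. Write $J_n^+=(q_n,\varphi_n,\chi_n)$ for the triple in \eqref{eq:Jn}. We claim that
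\begin{align}\label{eq:claim}
|x'-x_n|+N(J'-J_n^+)\leq\eta\quad\Longrightarrow\quad(x',J')\notin\mcA_n.
\end{align}
This implies $F_n(x_n,J_n^+)\geq\eta/2$, so that $F[\Phi,\chi](t,x)\geq\eta/2$ as required.

To prove the claim, let $J'=(q',\varphi',\chi')$ and set
\[
z:=x'-x_n,\qquad m:=(\varphi'-\varphi_n)(0)+\eta,\qquad p:=\nabla(\varphi'-\varphi_n)(0).
\]
We use the bound $L_b(J'-J_n^+)\leq\eta$ for each move. Killing gives $m\geq0$ and pushing gives $|p|\leq\eta$. Waiting, jumping and swapping give, respectively,
\begin{align}\label{eq:moves}
q'\geq q_n+km-(k+1)\eta,\quad\ \varphi'(y)-m\leq\varphi_n(y)-\eta+p\cdot y+\eta\rho(y),\quad\ \chi'(y)+m\geq\chi_n(y)-\eta\rho(y).
\end{align}
Let $\lambda$ be tangent to $\Gamma(s_n,\cdot)$ at $x_n$, and define $\ell(x_n+y):=\lambda(x_n+y)+\eta-p\cdot y$. By the choice of $\eta$ we have $(z,\ell)\in\mcE_\eps$. Combining \eqref{eq:convex}, \eqref{eq:contact} and \eqref{eq:moves}, we find that
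\begin{align*}
\varphi'(y)-m+\ell(x_n+y)&\leq\varphi_n(y)+\lambda(x_n+y)+\eta\rho(y)\leq\varphi_n(y)+\Gamma(s_n,x_n+y)\leq w_j^+(x_n+y),\\
\chi'(y)+m+\ell(x_n+y)&\geq\chi_n(y)+\lambda(x_n+y)-2\eta\jb y\geq\chi_n(y)-\Gamma(s_n,x_n+y)\geq w_j^-(x_n+y).
\end{align*}
Let $A:=(w_j^+-\ell)(\cdot-z)$ and $B:=(w_j^--\ell)(\cdot-z)$. We have shown that $\varphi'(\cdot-x')-m\leq A$ and $\chi'(\cdot-x')+m\geq B$. The set $[B,A]$ contains $(I^j\psi)(\cdot-z)$ by \eqref{eq:band}, and $(g,z,\ell)\in\mcG_j$ for each $g\in[B,A]$. Parts iii) and i) of Lemma~\ref{lem:split} now give
\begin{align*}
\hat I\big(\varphi'(\cdot-x'),\chi'(\cdot-x')\big)(x')&\leq w^+_{j+1}(x_n)-\ell(x_n)+(1+kh)m\\
&\leq\varphi_n(0)+q_nh+\Gamma(t_n,x_n)-\Gamma(s_n,x_n)-\eta+(1+kh)m\\
&\leq\varphi'(0)+(q_n+km-c)h\ <\ \varphi'(0)+q'h.
\end{align*}
This proves \eqref{eq:claim}.\qed

\subsection{Proof of Theorem~\ref{thm:scheme}}
Part i) is Lemma~\ref{lem:exist}. For ii), let $(\ul u',\ol u')$ be any relaxed solution, and fix $(t,x)\in(0,T)\times\R^d$. Take $M\geq M_\psi$ larger than $\sup|\ul u'|$ and $\sup|\ol u'|$, and let $\eps\in(0,1)$. By \eqref{eq:band}, the half-relaxed limits of $u_n$ satisfy
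\[
V^+\geq\ul u+\tfrac\eps2\jb\cdot,\qquad V^-\leq\ol u-\tfrac\eps2\jb\cdot.
\]
The functions $\ul u$ and $\ol u$ are bounded, semicontinuous and equal to $\psi$ at time zero. Hence $V^-(s,\cdot)\leq\psi\leq V^+(s,\cdot)$ for all small $s>0$, and we fix such an $s<(T-t)/2$. By Proposition~\ref{prop:strict}, the pair $V^\pm(\cdot+s,\cdot)$ is a strict barrier on $(-s,T-s)\times\R^d$. With $K:=[t,(t+T)/2]\times\{x\}$, Proposition~\ref{prop:comp} gives
\begin{align*}
\ol u'(t,x)-\ul u'(t,x)\leq(V^+-V^-)(t+s,x)\leq\limsup_{n\to\infty}\ \sup_{(jh_n,x)\in K}\big(w_j^+(x)-w_j^-(x)\big).
\end{align*}
By robustness, the right-hand side tends to zero with $\eps$. This proves comparison. In particular $\ol u=\ul u$, which is the asserted convergence.

If $I$ is monotone, we may replace $g$ by $g\wedge\gamma$ in the definition of $\hat I$. Then $\hat I(f,f')$ does not depend on $f'$, so $\mcA_n$ and $F_n$ do not depend on $\chi$. If $I$ commutes with translations, then so does $\hat I$, and $\mcA_n$ and $F_n$ do not depend on $x$. This gives iii).\qed

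\section{The corresponding zero-sum game}\label{sec:game}
Let $F$ be an Isaacs operator, $\psi\in C_b$, $M>0$ and $\delta\in(0,1)$. The game has two roles, a \emph{quoter} and a \emph{mover}. Its state consists of the remaining time $t$, a position $x$ and a stake. The stake is initially one and multiplies all payments. If $t\leq0$, the quoter pays $\psi(x)$ to the mover and the game ends. Otherwise, either player may withdraw by paying $M$. If neither does, the quoter announces $a\in\mcJ$ with $|a|\leq1/\delta$, and the mover chooses a move $b$ and receives $\delta r(x,a,b)$. The game is then abandoned with probability $\delta^2$. If it goes on, the move is carried out:
\begin{center}
\begin{tabular}{lll}
move & effect & $P_b^\delta v(t,x)$\\ \hline
pass & none & $v(t,x)$\\
wait & time passes and the stake grows & $(1+k\delta)v(t-\delta,x)$\\
kill & the game ends with probability $\delta$ & $(1-\delta)v(t,x)$\\
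push $\nu$ & deterministic displacement & $v(t,x+\delta\nu)$\\
jump $z$ & compensated Poisson displacement & $\E[v(t,x+\xi^z_\delta)]$\\
swap $z$ & with probability $\delta/\jb z$, the position moves & $(1-\frac\delta{\jb z})v(t,x)-\frac\delta{\jb z}v(t,x+z)$\\
& by $z$ and the players exchange roles &
\end{tabular}
\end{center}
Here $\xi^z_s:=z(\Pi_{s/\rho(z)}-s/\rho(z))$ for a standard Poisson process $\Pi$. Only waiting consumes time, which is how impulses arise. The exchange of roles accounts for the non-monotone part of the driver. The dynamics are the same for all equations with a given $k$, and $F$ enters only through the running payoff.

The value $v^\delta$ to the mover is the bounded solution on $(-\delta,T)\times\R^d$ of the dynamic programming equation
\begin{align}\label{eq:shapley}
v^\delta(t,x)=\med\Big(-M,\ \inf_{|a|\leq1/\delta}\sup_b\big\{\delta r(x,a,b)+(1-\delta^2)P_b^\delta v^\delta(t,x)\big\},\ M\Big),\qquad t>0,
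\end{align}
with $v^\delta=\psi$ for $t\leq0$. It exists and is unique, since the right-hand side is a contraction in the norm $\sup e^{-kt}|v|$. All transitions have countable support, so no question of measurability arises.

\begin{thm}\label{thm:game}
Let $F$ be an Isaacs operator such that comparison holds for $(F,\psi)$, and let $u$ be a viscosity solution to \eqref{eq:main}. If $M>\sup|u|$, then $v^\delta\to u$ locally uniformly on $(0,T)\times\R^d$ as $\delta\to0$.
\end{thm}
\noindent\emph{Proof.} Let $\ul v,\ol v$ be the half-relaxed limits along any sequence $\delta=\delta_n\to0$. By comparison, it suffices to show that $(\ul v\wedge u,\ol v\vee u)$ is a relaxed solution. Let $\Phi,\chi$ and $(t,x)$ be as in Definition~\ref{def:visc}.a) for this pair. If $\ol v(t,x)\leq u(t,x)$, then $\Phi$ touches $u$ and there is nothing to prove.

Otherwise $\Phi$ touches $\ol v$, and $\ol v(t,x)>-M$. Apply Lemma~\ref{lem:contact} and choose $(t_n,x_n)\in Q_n$ at which $v^\delta-\Phi>c_n-\delta^2$. For large $n$ we have $t_n>0$ and $v^\delta(t_n,x_n)>-M$. Let $J_n:=J[\Phi+c_n,\chi](t_n,x_n)$. Since $\chi\leq v^\delta\leq\Phi+c_n$ on $Q_n$, we have, uniformly in $b$,
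\begin{align}\label{eq:cons}
P_b^\delta v^\delta(t_n,x_n)\leq\Phi(t_n,x_n)+c_n+\delta L_bJ_n+C\delta^{3/2}.
\end{align}
This is immediate for all moves except jumps. For a jump, Dynkin's formula gives
\[
\E[\Phi(t_n,x_n+\xi_\delta^z)]=\Phi(t_n,x_n)+\int_0^\delta\E\big[L_bJ[\Phi,\chi](t_n,x_n+\xi_s^z)\big]ds.
\]
The map $J[\Phi,\chi]$ is Lipschitz, and $\E|\xi_s^z|\leq|z|\min\{(s/\rho(z))^{1/2},2s/\rho(z)\}\leq C\sqrt s$. Hence \eqref{eq:cons} holds in this case too.

For large $n$ we may take $a=J_n$ in \eqref{eq:shapley}. Since $r(x_n,J_n,b)+L_bJ_n=-F(x_n,J_n)$, we obtain $\delta F(x_n,J_n)\leq C\delta^{3/2}$. Thus $F[\Phi,\chi](t,x)\leq0$. For Definition~\ref{def:visc}.b), the reverse of \eqref{eq:cons} holds with $-C$ in place of $C$. We then use that $\sup_b\{r(x_n,a,b)+L_bJ_n\}\geq-F(x_n,J_n)$ for every $a$, by \eqref{eq:minmax}.\qed

\section{The general characterization}\label{sec:general}
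We say that a semigroup $S$ \emph{solves} an operator $F$ if, for each $g\in C_b$, the semicontinuous envelopes $((Sg)_*,(Sg)^*)$ form a relaxed solution to \eqref{eq:main} with datum $g$. The envelopes can differ from $Sg$ only at $t=0$. One implication below uses a growth condition, which corresponds to finite first moments:
\begin{enumerate}
\item[(G)] For each $M$ there are $C,\eps_0>0$ such that $|S_tg(x)|\leq C(1+\eps|x|)$ whenever $t\leq1$, $\eps\leq\eps_0$ and $g\in C_b$ satisfies $|g|\leq M+\eps|\cdot|$.
\end{enumerate}

\begin{thm}\label{thm:main}
Every semigroup $S$ solves an Isaacs operator $F_S$ with the following property. For a compatible $\psi$, consider the statements:
\begin{enumerate}[a)]
\item $S$ is robust at $\psi$.
\item Comparison holds for $(F_S,\psi)$.
\item Comparison holds for $(F,\psi)$ for some operator $F$ that $S$ solves.
\end{enumerate}
Then a)$\Rightarrow$b)$\Rightarrow$c), and under {\rm(G)} the three are equivalent. If b) holds, then $S\psi$ is the unique viscosity solution to \eqref{eq:main} with $F=F_S$, and for all large $M$ the values of the corresponding games satisfy
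\[
S_t\psi(x)=\lim_{\delta\to0}v^\delta(t,x)\qquad\text{locally uniformly on }(0,T)\times\R^d.
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $F_S$ be given by Theorem~\ref{thm:scheme}. By Assumption~\ref{ass:sg}.ii), the half-relaxed limits of $S_{jh_n}g$ along any subsequence are the envelopes of $Sg$. Hence $S$ solves $F_S$, and Theorems~\ref{thm:scheme} and \ref{thm:game} give everything except c)$\Rightarrow$a).

Assume (G) and c), and suppose that robustness fails for some $M$ and $K$. After passing to a subsequence, there are $\eps_n\to0$ such that the functions \eqref{eq:funnel} with $\eps=\eps_n$ satisfy
\begin{align}\label{eq:fail}
\inf_n\ \sup_{(jh_n,x)\in K}\big(w_j^+(x)-w_j^-(x)\big)>0.
\end{align}
We interpolate between the grid times. An \emph{arc} of step $j$ is a function
\[
W(s,y):=S_{s-jh}g(y+z)+\ell(y),\qquad s\in[jh,(j+1)h],\quad(g,z,\ell)\in\mcG_j.
\]
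For $s\in(jh,(j+1)h]$ with $s<T$, let $U_n(s,\cdot)$ and $U_n'(s,\cdot)$ be the supremum and the infimum of these arcs. At $s=0$ we set $U_n:=w_0^+$ and $U'_n:=w_0^-$. Then $U_n'(jh,\cdot)\leq w_j^-\leq w_j^+\leq U_n(jh,\cdot)$, so every arc lies between $U_n'$ and $U_n$ also at its initial time. By \eqref{eq:band} and (G), we have $|U_n|+|U_n'|\leq C(1+\eps_n|y|)$. We show that $(\ul U',\ol U)$ is a relaxed solution for $(F,\psi)$. Comparison then contradicts \eqref{eq:fail}.

Let $\Phi,\chi$ and $(t,x)$ be as in Definition~\ref{def:visc}.a), and apply Lemma~\ref{lem:contact}. The sets
\[
H_n:=\{(s,y)\in Q_n:\ (U_n-\Phi)(s,y)>c_n-1/n\}
\]
are non-empty and shrink to $(t,x)$. For large $n$ they contain no point with $s=0$, since $U_n(0,\cdot)\to\psi$ locally uniformly. Let $j$ be the first index such that $H_n$ contains a point with $s\in(jh,(j+1)h]$. For large $n$ we then have $[jh,(j+1)h]\subset O\cap[0,T)$ and
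\begin{align}\label{eq:start}
(U_n-\Phi)(jh,\cdot)\leq c_n-1/n.
\end{align}
Some arc $W$ of step $j$ satisfies $W-\Phi>c_n-1/n$ at a point whose time $s_0$ lies in $(jh,(j+1)h]$. By continuity we may take $s_0<(j+1)h$. Let $\beta$ be a smooth non-decreasing function of time with $\beta=0$ up to $s_0$ and $\beta((j+1)h)=1$.

The function $W^*-\Phi-\beta$ attains its maximum $c_n'\in(c_n-1/n,c_n]$ over $[jh,(j+1)h]\times\R^d$ at some point $(t_n,x_n)$. This point is in the closure of $H_n$, so it tends to $(t,x)$. As $W^*-\Phi\leq c_n$, we have $\beta(t_n)<1/n$, and therefore $t_n<(j+1)h$. If $t_n=jh$, then \eqref{eq:start} shows that $W^*(t_n,x_n)>W(t_n,x_n)$, which means that $(Sg)^*(0,x_n+z)>g(x_n+z)$. Finally, $\chi\leq W_*$. We may thus apply Definition~\ref{def:visc}.a) to $Sg$ at $(t_n-jh,x_n+z)$ and obtain
\[
F\Big(x_n+z,\ \Phi_t(t_n,x_n)+\beta'(t_n),\ (\Phi(t_n,\cdot)-\ell)(x_n+\cdot)+\beta(t_n)+c_n',\ (\chi-\ell)(x_n+\cdot)\Big)\leq0.
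\]
Since $F$ is non-decreasing in $q$, the term $\beta'(t_n)$ may be dropped. As $(z,\ell)\in\mcE_{\eps_n}$, letting $n\to\infty$ gives $F[\Phi,\chi](t,x)\leq0$. The other inequality is symmetric.\qed

\begin{rem}
Robustness is not automatic, even for linear Feller semigroups. Let $X$ be the flow of $\dot x=\sqrt{|x|}\wedge1$ on $\R$ that passes the origin without stopping, let $S_tg:=g\circ X_t$ and $\psi:=\arctan$. Set $z(x):=-\med(-\eps,x,\eps)$ and $Y(x):=X_h(x+z(x))-z(x)$. Induction in \eqref{eq:funnel} gives $w_j^-\leq\psi\circ Y^j\leq w_j^+$. If $jh\to t\in(0,T\wedge2)$, then $Y^j(0)=jh^2/4\to0$, whereas $w_j^+(0)\geq S_{jh}\psi(0)\to\psi(t^2/4)$. Hence no operator solved by $S$ has a comparison principle for this datum.
\end{rem}

\subsection{Two classes of robust evolutions}
Fix $\kappa>0$ and let $\mcD$ be the set of sums of a function in $C_b$ and a $\kappa$-Lipschitz function. Let $\omega$ be non-decreasing with $\omega(0+)=0$. The first class below requires no convexity. The second adds a non-monotone non-local driver, as in \eqref{eq:qvi}, to a convex and spatially homogeneous control problem of unspecified form.

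\begin{prop}\label{prop:criteria}
A scheme is robust at $\psi$ in each of the following cases.
\begin{enumerate}[i)]
\item Each $I_n$ extends to a monotone map $\mcD\to\mcD$ that commutes with the addition of constants, and
\[
\|(I_ng)(\cdot+z)+\ell-I_n(g(\cdot+z)+\ell)\|\leq h_n\omega(\eps)\qquad\text{for }g\in C_b,\ (z,\ell)\in\mcE_\eps,\ \eps\leq\kappa.
\]
Moreover, the limit in Definition~\ref{def:robust} vanishes when $w_j^\pm$ is replaced by $I_n^j(\psi\pm\eps\jb\cdot)$.
\item $I_n=P_n+h_nf_n$. Here $P_n:\mcD\to\mcD$ is monotone and convex, commutes with translations and with the addition of constants, and $\sup_n\sup_{jh_n\leq T}|P_n^j(\pm\kappa\jb\cdot)(0)|<\infty$. The maps $f_n:C_b\to C_b$ satisfy $\sup_n\|f_n(0)\|<\infty$ and
\[
|f_n(g)(\cdot+z)-f_n(g')|\leq(kc+\omega(|z|))\jb\cdot\qquad\text{whenever }|g(\cdot+z)-g'|\leq c\jb\cdot,\ |z|\leq1.
\]
\end{enumerate}
\end{prop}
\noindent\emph{Proof.} In case i), induction in \eqref{eq:funnel} gives $w_j^+\leq I^j(\psi+\eps\jb\cdot)+jh\omega(\eps)$ and the corresponding lower bound for $w_j^-$.

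In case ii), all constants below are independent of $n$ and $\eps$. Translation invariance and the bound $|\jb{x+y}-\jb x|\leq\jb y$ show that $P^j(\kappa\jb\cdot)-\kappa\jb\cdot$ is uniformly bounded for $jh\leq T$. If $\ell$ is linear with slope at most $\kappa$, then $P\ell-\ell$ is a constant $c$, and $jc\leq P^j(\kappa\jb\cdot)(0)$. Taking $j=\lfloor T/h\rfloor$ gives $P\ell\leq\ell+C_1h$. Write $\psi_j:=I^j\psi$ and
\[
B_j:=\tfrac12\big(P^j(\kappa\jb\cdot)+C_1jh\big)+C_2,
\]
with $C_2$ so large that $\frac\kappa2\jb\cdot\leq B_j-\psi_j\leq C\jb\cdot$. By convexity, $P(B_j+\ell)\leq B_{j+1}+\ell$ for affine $\ell$ with slope at most $\kappa/2$.

Let $\theta_0:=2\eps/\kappa$ and $\theta_{j+1}:=\theta_j+C_3h(\theta_j+\omega(\eps))$. Then $\theta_j\leq C(\eps+\omega(\eps))\leq1/2$ for small $\eps$. It suffices to show that, for a large enough $C_3$,
\begin{align}\label{eq:theta}
\psi_j-\frac{\theta_j}{1-\theta_j}(B_j-\psi_j)\leq w_j^-\leq w_j^+\leq\psi_j+\theta_j(B_j-\psi_j).
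\end{align}
This holds for $j=0$. Assume it for $j$, let $(g,z,\ell)\in\mcG_j$, and put $\tilde g:=g(\cdot+z)$ and $\theta:=\theta_j$. Then
\[
\tilde g\leq(1-\theta)\psi_j+\theta(B_j-\ell/\theta),\qquad\psi_j\leq(1-\theta)\tilde g+\theta\big(B_j+(1-\theta)\ell/\theta\big).
\]
The slope of $\ell/\theta$ is at most $\kappa/2$, so monotonicity and convexity give
\[
P\tilde g+\ell\leq(1-\theta)P\psi_j+\theta B_{j+1},\qquad P\psi_j\leq(1-\theta)(P\tilde g+\ell)+\theta B_{j+1}.
\]
We also have $|\tilde g-\psi_j|\leq C\theta\jb\cdot$ and $|f_n(\psi_j)|\leq C\jb\cdot$. Hence the same two inequalities hold with $P\tilde g$ and $P\psi_j$ replaced by $(Ig)(\cdot+z)$ and $\psi_{j+1}$, up to an error $Ch(\theta+\omega(\eps))\jb\cdot$ with $C$ independent of $C_3$. As $B_{j+1}-\psi_{j+1}\geq\frac\kappa2\jb\cdot$, raising $\theta_j$ to $\theta_{j+1}$ absorbs this error. This proves \eqref{eq:theta} for $j+1$.\qed\\

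By Theorem~\ref{thm:scheme}, for compatible data every such scheme converges along a subsequence to the solution of a well-posed Isaacs equation, although no consistency has been assumed. For semigroups, Proposition~\ref{prop:criteria} and Theorems~\ref{thm:scheme} and \ref{thm:main} give the following counterpart of the L\'evy--Khintchine formula.

\begin{cor}\label{cor:LK}
Let the semigroup $S$ extend to a monotone semigroup on $\mcD$ that commutes with translations and with the addition of constants. Suppose that one of the following holds:
\begin{enumerate}[i)]
\item For all $g\in C_b$, we have $S_t(g+\ell)=S_tg+\ell$ for affine $\ell\in\mcD$, and $S_t(g\pm\eps\jb\cdot)\to S_tg$ locally uniformly on $(0,T)\times\R^d$ as $\eps\to0$.
\item Each $S_t$ is convex, and $\sup_{t\leq T}|S_t(\pm\kappa\jb\cdot)(0)|<\infty$.
\end{enumerate}
Then there is an Isaacs operator $F=F(q,\varphi)$ such that, for every compatible $\psi$, the function $S\psi$ is the unique viscosity solution to $F(u_t(t,x),u(t,x+\cdot))=0$ with datum $\psi$, and is the limit value of the corresponding game.
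\end{cor}

\appendix
\section{Comparison with strict barriers}
We place one smooth function between the two functions that are compared. This avoids any uniform integrability condition on small jumps.

\begin{prop}\label{prop:comp}
Let $F$ be an Isaacs operator and $(\ul u,\ol u)$ a relaxed solution with $\sup|\ul u|,\sup|\ol u|<M$. Let $s\in(0,T)$, and let $(V^-,V^+)$ be a strict barrier at level $M$ on $(-s,T-s)\times\R^d$ with $V^-(0,\cdot)\leq\psi\leq V^+(0,\cdot)$. Then $V^-\leq\ul u$ and $\ol u\leq V^+$ on $[0,T-s)\times\R^d$.
\end{prop}
\noindent\emph{Proof.} Suppose that the conclusion fails at time $t_1$, and fix $t_2\in(t_1,T-s)$. Let $\beta$ be smooth and non-decreasing, zero up to $t_1$ and large at $t_2$. Then
\[
e^{-kt}\max\{\ol u-V^+,V^--\ul u\}-\beta(t)
\]
attains a maximum $m>0$ over $[0,t_2]\times\R^d$ at a point $y_0=(t_0,x_0)$ with $t_0<t_2$. By symmetry we may assume that it is attained by $\ol u-V^+$. If $t_0=0$, then $\ol u(y_0)>V^+(y_0)\geq\psi(x_0)$.

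Let $\mu(t):=e^{kt}(m+\beta(t))$ and $W^\pm:=V^\pm\pm\mu$. Then $W^-\leq\ul u$ and $\ol u\leq W^+$ on $[0,t_2]\times\R^d$, and $W^+(y_0)=\ol u(y_0)<M$. Since $\mu'\geq k\mu$ and $\mu\geq0$, we have $N(\mu',\mu,-\mu)=0$. By \eqref{eq:isaacs}, the pair $(W^-,W^+)$ is therefore again a strict barrier at level $M$. Let $\eta$ be its constant for $R=|x_0|+1$.

\emph{The non-monotone argument.} Fix $\sigma>0$. For each $x$, the constant $\ul u(t_0,x)-\sigma/2$ lies between $W^--\sigma$ and $\ul u$ near $(t_0,x)$, by semicontinuity. For large $|x|$ the constant $-M$ does. A partition of unity in $x$ gives $\chi\in\mcT$ and a compact interval $O\subset(-s,t_2)$, with $t_0$ in its interior, such that
\[
\chi+\sigma\geq W^-\ \text{ on }Q'':=O\times\R^d,\qquad\chi\leq\ul u\ \text{ on }Q':=(O\cap[0,T))\times\R^d.
\]

\emph{Regularization.} For $y\in\R^{1+d}$, let $\zeta(y):=1-e^{-|y|^2}$ and
\[
u^j(y):=\max_{y'\in Q'}\{\ol u(y')-j|y-y'|^2\},\qquad W_j(y):=\min_{y''\in Q''}\{W^+(y'')+j|y-y''|^2\}.
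\]
The functions $u^j$ and $-W_j$ are semiconvex, $u^j<M$, and $W_j\to\infty$ at infinity. We perturb $u^j-W_j-\sigma\zeta(\cdot-y_0)$ three times. First we subtract a small multiple of a translate of $\zeta$, to make a global maximum strict. Next we use Theorem~\ref{thm:jensen} and add a small linear function, cut off outside a ball, so that a global maximum is attained at a point $y_j$ where $u^j$ and $W_j$ are twice differentiable. Finally we subtract a small multiple of $\zeta(\cdot-y_j)$.

This yields constants $c_j$ and bounded test functions $\zeta_j$, with $\zeta_j\to\sigma\zeta(\cdot-y_0)$ in $C^2_b$, such that
\[
u^j\leq Z_j:=W_j+\zeta_j+c_j\ \text{ with equality only at }y_j,\qquad D^2u^j(y_j)<D^2Z_j(y_j).
\]
Near $y_j$, the mean of the two second order Taylor polynomials lies between $u^j$ and $Z_j$. Near any other point a constant does, and outside a large ball the constant $M$ does. A partition of unity gives a test function $\Phi_j$ with $u^j\leq\Phi_j\leq Z_j$.

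\emph{Conclusion.} Let $y_j'$ and $y_j''$ attain the extrema that define $u^j(y_j)$ and $W_j(y_j)$. Then
\[
c_j=\ol u(y_j')-W^+(y_j'')-j|y_j-y_j'|^2-j|y_j-y_j''|^2-\zeta_j(y_j)\geq-\zeta_j(y_0)\to0.
\]
Hence the three points stay bounded and their mutual distances tend to zero. Any limit point $y$ satisfies $\ol u(y)-W^+(y)-\sigma\zeta(y-y_0)\geq0$, so it equals $y_0$. By semicontinuity it follows that $c_j$ and both quadratic terms tend to zero, and that $\ol u(y_j')$ and $W^+(y_j'')$ tend to $\ol u(y_0)$. The functions
\[
\Phi'_j:=\Phi_j(\cdot+y_j-y_j')+j|y_j-y_j'|^2,\qquad\Phi_j'':=(\Phi_j-\zeta_j-c_j)(\cdot+y_j-y_j'')-j|y_j-y_j''|^2
\]
touch $\ol u$ from above at $y_j'$ and $W^+$ from below at $y_j''$, respectively. For large $j$ we have $W^+(y_j'')<M$, and $\ol u>\psi$ at $y'_j$ if this point has time zero. Therefore
\[
F[\Phi_j',\chi](y_j')\leq0\qquad\text{and}\qquad F[\Phi_j'',\chi+\sigma](y_j'')\geq\eta.
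\]
In the difference $J[\Phi_j',\chi](y_j')-J[\Phi_j'',\chi+\sigma](y_j'')$ the function $\Phi_j$ cancels. The norm of this difference is thus at most $C\sigma+o(1)$, with $C$ depending only on $d$ and $k$. By \eqref{eq:isaacs} we get $\eta\leq C\sigma$, which is false for small $\sigma$.\qed

\end{document}
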